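\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{corollary*}{Corollary}
\renewcommand{\thesubsection}{\arabic{subsection}}

\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Minimal geodesics of the Fisher--Rao metric]
{Minimal geodesics of the Fisher--Rao metric from a scalar variational problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diffeomorphism-invariant metrics of Fisher--Rao type on the smooth positive
densities of a compact manifold extend to warped products of an interval and a
Hilbert sphere. Bruveris and Michor proved that, if the interval is the whole
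line, this space is complete and every pair of points is connected by a minimal
geodesic. We give a short, self-contained proof. The Cauchy--Schwarz inequality
removes the sphere from the problem and leaves a functional of one real-valued
function to be minimized. Neither the Hopf--Rinow theorem nor the exponential
map is used.
\end{abstract}

\maketitle

\subsection{Introduction}
The space $\Dens_+(M)$ of smooth positive densities on a compact manifold $M$
carries the family of Riemannian metrics
\begin{equation}\label{metric}
G_\mu(\alpha,\beta)=C_1(\mu(M))\int_M\frac{\alpha}{\mu}\frac{\beta}{\mu}\,\mu
+C_2(\mu(M))\int_M\alpha\cdot\int_M\beta\,,
\end{equation}
where $C_1,C_2$ are smooth, $C_1(m)>0$ and $C_1(m)+mC_2(m)>0$ for $m>0$. They
restrict to multiples of the Fisher--Rao metric on probability densities. For
closed $M$ with $\dim M\ge2$ there are no other diffeomorphism-invariant metrics
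\cite{BBM2016}. Bruveris and Michor \cite[Sect.~7]{BM2019} determined when the
natural extension of \eqref{metric} to a Hilbert manifold is complete, and proved
that minimal geodesics then exist between all pairs of points. The second
statement does not follow from the first, because the Hopf--Rinow theorem fails
for Hilbert manifolds \cite{Gro1965,Atk1975}. In this note both are derived from
one inequality, which also gives a formula for the geodesic distance.

\subsection{The setting}\label{setting}
The compact manifold $M$ is assumed to have more than one point; boundary and
corners are allowed. We use the coordinates of \cite{BM2019}. Fix
$\mu_0\in\Dens_+(M)$ of volume $1$, and let $\langle\;,\;\rangle$, $\|\;\|$ and
$S$ be the inner product, the norm and the unit sphere of $L^2=L^2(M,\mu_0)$.
Every $\mu\in\Dens_+(M)$ is uniquely of the form $\mu=r^2\ph^2\mu_0$ with $r>0$
and $\ph\in S$ smooth and positive. Since
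$d\mu=2r\ph\,(\ph\,dr+r\,d\ph)\mu_0$ and $\langle\ph,d\ph\rangle=0$, the metric
\eqref{metric} becomes
\begin{gather*}
\bar G=ds^2+a(s)\langle d\ph,d\ph\rangle\,,\qquad\text{where}\\
s=W(r)=2\int_1^r\sqrt{C_1(\rho^2)+\rho^2C_2(\rho^2)}\,d\rho\,,\qquad
a(s)=4r^2C_1(r^2)\,.
\end{gather*}
This defines a metric on all of $(W_-,W_+)\times S$, where $(W_-,W_+)$ is the
range of $W$. About $a$ we only need to know that it is smooth and positive.

A path $c=(s,\ph)$ is piecewise $C^1$ and defined on $[0,1]$. Its speed, length
and energy are
\[
|c_t|=\sqrt{s_t^2+a(s)\|\ph_t\|^2}\,,\qquad
\Len(c)=\int_0^1|c_t|\,dt\,,\qquad E(c)=\int_0^1|c_t|^2\,dt\,.
\]
The distance $\dist$ is the infimum of the length. A geodesic is a smooth path
which is critical for $E$ under variations with fixed ends, and it is minimal if
its length is the distance between its ends. We have $\Len(c)^2\le E(c)$.
Conversely, for $\ep>0$, the speed of $c$ with respect to the parameter
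$\int_0^t(|c_t|+\ep)/(\Len(c)+\ep)$ is at most $\Len(c)+\ep$. Hence
$\dist^2=\inf E$, and \emph{a smooth path of least energy between two points is a
minimal geodesic}.

\subsection{Overview}\label{overview}
We fix two points $p_0=(s_0,\ph_0)$ and $p_1=(s_1,\ph_1)$ and let
$\theta=\arccos\langle\ph_0,\ph_1\rangle\in[0,\pi]$. For a function $s$ on
$[0,1]$ we put
\begin{equation*}\tag{a}\boxed{\;
J(s)=\int_0^1s_t^2\,dt+\frac{\theta^2}{T(s)}\,,\qquad
T(s)=\int_0^1\frac{dt}{a(s(t))}\,.
\;}\end{equation*}
Every path $(s,\ph)$ from $p_0$ to $p_1$ has energy at least $J(s)$. The
functional $J$ has a smooth minimizer, and for this minimizer we can write down a
$\ph$ which attains the bound. This is the whole proof, and it is carried out in
Sect.~\ref{minimal}. The case of equality is treated in Sect.~\ref{all}, and
completeness is deduced in Sect.~\ref{completeness}.

The proof in \cite{BM2019} starts from completeness and from the description of
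the geodesics. It replaces a given path by a broken geodesic that is no longer,
which requires normal neighbourhoods in a Hilbert manifold. It then applies the
Hopf--Rinow theorem in a totally geodesic submanifold whose dimension depends on
the number of breaks. Harms and Mennucci \cite{HM2012} had treated Stiefel
manifolds by the same scheme. Another route is offered by the fibre independence
of distances in warped products, due to Alexander and Bishop \cite{AB1998}; see
also \cite{Che1999} and \cite[Prop.~4.5]{AB2016}. It replaces $S$ by a line, and
leaves the existence and smoothness of a minimizer to the Hopf--Rinow theorem on
the resulting surface. Both routes thus rest on a completeness statement, the
exponential map and the Gauss lemma. The inequality $E\ge J$ is a form of fibre
independence which eliminates the last angle variable as well, and after it none
of these tools is needed.

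The functional itself is borrowed. With $-\theta^2$ in place of $\theta^2$ it was
introduced by Benci, Fortunato and Giannoni \cite{BFG1991}, whose variational
principle identifies its critical points with geodesics of a static space-time.
Here we use it as a sharp lower bound for the energy of all paths. The law
$a(s)\|\ph_t\|=\text{const}$ is Clairaut's relation, and formulas (d) and (e)
below appear in \cite[Sect.~5]{BM2019} as the solution of the initial value
problem. The direct method has been used before to find minimal geodesics in
Hilbert manifolds; see \cite{BV2017}, and the criterion of Bauer, Maor and Wirth
stated in \cite[Sect.~2]{Mai2026}. There it is applied to the whole path. Since
$S$ is not weakly closed in infinite dimensions, we apply it to $s$ alone.

\subsection{Minimal geodesics}\label{minimal}
We begin with the lower bound.

\begin{lemma*}
Every path $(s,\ph)$ from $p_0$ to $p_1$ satisfies $E(s,\ph)\ge J(s)$.
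\end{lemma*}

\begin{proof}
A path in the unit sphere is at least as long as the angle between its ends:
\begin{equation*}\tag{b}
\theta\le\int_0^1\|\ph_t\|\,dt\,.
\end{equation*}
Indeed, $u=\langle\ph_0,\ph\rangle$ satisfies
$|u_t|=|\langle\ph_0-u\ph,\ph_t\rangle|\le\sqrt{1-u^2}\,\|\ph_t\|$, so that
$|\partial_t\arccos(\lambda u)|\le\|\ph_t\|$ for $0<\lambda<1$; we integrate and
let $\lambda\to1$. Now the Cauchy--Schwarz inequality gives
\begin{equation*}\tag{c}
\theta^2\le\Big(\int_0^1\|\ph_t\|\,dt\Big)^2
\le T(s)\int_0^1a(s)\|\ph_t\|^2\,dt\,.
\end{equation*}
We divide by $T(s)$ and add $\int_0^1s_t^2\,dt$.
\end{proof}

Let $\mathcal H$ be the set of all $s$ in the Sobolev space $H^1([0,1],\R)$ with
$s(0)=s_0$ and $s(1)=s_1$. The first two sentences of the next statement are the
theorem of Bruveris and Michor.

\begin{theorem*}
If $(W_-,W_+)=\R$, then for all $p_0,p_1\in\R\times S$ there is a minimal
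geodesic from $p_0$ to $p_1$. For $\ph_0,\ph_1\in C^\infty$ there is one which is
contained in $\R\times(S\cap C^\infty)$. Moreover,
\[
\dist(p_0,p_1)^2=\min_{s\in\mathcal H}J(s)\,.
\]
\end{theorem*}

\begin{proof}
By hypothesis $a$ is smooth and positive on all of $\R$, so $J$ is defined on
$\mathcal H$. A minimizing sequence $s^n$ is bounded in $H^1$, since
$s^n(0)=s_0$ and $\int_0^1(s^n_t)^2\,dt\le J(s^n)$. A subsequence therefore
converges to some $s\in\mathcal H$, weakly in $H^1$ and, by Arzel\`a--Ascoli,
uniformly. Along it $T(s^n)\to T(s)>0$ and
$\int_0^1s_t^2\,dt\le\liminf\int_0^1(s^n_t)^2\,dt$. Thus $s$ minimizes $J$.

Put $A=\theta/T(s)$. For $h\in C_c^\infty((0,1))$ we have
\[
0=\partial_\ep\big|_0J(s+\ep h)
=\int_0^1\Big(2s_th_t+A^2\frac{a'(s)}{a(s)^2}\,h\Big)dt\,,
\]
which says that
\begin{equation*}\tag{d}
s_{tt}=\frac{A^2}2\,\frac{a'(s)}{a(s)^2}
\end{equation*}
in the sense of distributions. The right-hand side is continuous on $[0,1]$, so
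$s$ is $C^2$ and, by induction, smooth.

Write $\ph_1=\cos(\theta)\ph_0+\sin(\theta)\psi$ with a unit vector
$\psi\perp\ph_0$, and define
\begin{equation*}\tag{e}\boxed{\;
\ph(t)=\cos(\omega(t))\,\ph_0+\sin(\omega(t))\,\psi\,,\qquad
\omega(t)=A\int_0^t\frac{d\tau}{a(s(\tau))}\,.
\;}\end{equation*}
Since $\omega(1)=\theta$, the smooth path $(s,\ph)$ runs from $p_0$ to $p_1$.
Since $\|\ph_t\|=A/a(s)$, its energy is
\[
E(s,\ph)=\int_0^1s_t^2\,dt+A^2T(s)=J(s)=\min_{\mathcal H}J\,.
\]
By the lemma no path from $p_0$ to $p_1$ has less energy. So $(s,\ph)$ is a
minimal geodesic, and $\dist(p_0,p_1)^2=\min J$.

Finally let $\ph_0,\ph_1\in C^\infty$. If $\sin\theta\ne0$, then $\psi$ is a
linear combination of $\ph_0$ and $\ph_1$. Otherwise $\psi$ is an arbitrary unit
vector orthogonal to $\ph_0$, and we take a smooth one. In both cases (e) is a
smooth curve in $C^\infty$.
\end{proof}

\subsection{The case of equality}\label{all}
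If $\ph_1=-\ph_0$, every unit vector $\psi\perp\ph_0$, smooth or not, gives a
minimal geodesic, so the choice made at the end of the proof is necessary. In all
other cases every minimal geodesic inherits smoothness from its ends, and
positivity as well.

\begin{corollary*}
Let $(W_-,W_+)=\R$ and $\ph_1\ne-\ph_0$. Then every minimal geodesic from $p_0$ to
$p_1$ consists of a minimizer $s$ of $J$ and the curve $\ph$ in \textup{(e)}. If
$\ph_0$ and $\ph_1$ are both smooth, or both positive, then so is each $\ph(t)$.
In particular, any two elements of $\Dens_+(M)$ are connected by a minimal
geodesic of $G$ inside $\Dens_+(M)$.
\end{corollary*}

\begin{proof}
Geodesics have constant speed, so a minimal geodesic $(s,\ph)$ has energy
$\dist(p_0,p_1)^2=\min J$. By the lemma $s$ minimizes $J$, and both inequalities
in (c) are equalities. Hence $a(s)\|\ph_t\|$ is constant, the constant is
$A=\theta/T(s)$, and $\int_0^t\|\ph_t\|=\omega(t)\in[0,\theta]$. For $\theta=0$
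the curve $\ph$ is constant and we are done. For $0<\theta<\pi$ the unit vector
prescribed by (e) is
\[
\gamma=\frac{\sin(\theta-\omega)\,\ph_0+\sin(\omega)\,\ph_1}{\sin\theta}\,,
\]
with coefficients that are nonnegative and not both zero. The estimate (b),
applied on $[0,t]$ and on $[t,1]$, gives $\langle\ph,\ph_0\rangle\ge\cos\omega$
and $\langle\ph,\ph_1\rangle\ge\cos(\theta-\omega)$. Therefore
$\langle\ph,\gamma\rangle\ge1$, and so $\ph=\gamma$. The remaining claims can be
read off from this formula, as two positive functions are never antipodal.
\end{proof}

\subsection{Completeness}\label{completeness}
Completeness was not needed above. The same formulas now give it too, so that we
also recover the proposition in \cite[Sect.~7]{BM2019}.

\begin{proposition*}
Let $(W_-,W_+)=\R$. Then $(\R\times S,\dist)$ is a complete metric space and all
geodesics extend to $t\in\R$. Those with initial position and velocity in
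$\R\times C^\infty$ remain in $\R\times(S\cap C^\infty)$.
\end{proposition*}

\begin{proof}
Let $d=\dist(p_0,p_1)$ and let $K\supseteq[s_0-d,s_0+d]$ be a compact interval. A
minimizer $s$ of $J$ takes its values in $K$, since
$(s(t)-s_0)^2\le\int_0^1s_t^2\,dt\le d^2$. Evaluating $J$ at the minimizer and at
the affine function in $\mathcal H$, we get
\[
(s_1-s_0)^2+\theta^2\min_Ka\;\le\;d^2\;\le\;(s_1-s_0)^2+\theta^2\max_Ka\,.
\]
Also $\|\ph_1-\ph_0\|=2\sin(\theta/2)$ lies between $2\theta/\pi$ and $\theta$. On
a $\dist$-bounded set one interval $K$ serves for all pairs of points, so there
$\dist$ is bi-Lipschitz equivalent to the norm distance of $\R\times L^2$. A
$\dist$-Cauchy sequence thus converges in norm to a point of the closed set
$\R\times S$. The sequence together with this point is still $\dist$-bounded, so
it converges with respect to $\dist$.

The Euler--Lagrange equations of $E$ under the constraint $\|\ph\|=1$ are
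\begin{equation*}\tag{f}
s_{tt}=\tfrac12a'(s)\|\ph_t\|^2\,,\qquad
\big(a(s)\ph_t\big)_t=-a(s)\|\ph_t\|^2\,\ph\,.
\end{equation*}
This is a smooth ordinary differential equation in $\R\times L^2$, so a geodesic
is determined by its initial position $(s_0,\ph_0)$ and velocity. Write the
velocity as $(v,A\psi/a(s_0))$ with $A\ge0$ and a unit vector $\psi\perp\ph_0$,
and solve (d) with $s(0)=s_0$, $s_t(0)=v$. The quantity $s_t^2+A^2/a(s)$ is
conserved, so $s_t$ is bounded and $s$ exists for all time. The curve $\ph$ in (e)
satisfies $\|\ph_t\|=A/a(s)$ and $(a(s)\ph_t)_t=-A^2\ph/a(s)$. Hence $(s,\ph)$
solves (f) on $\R$ with the given initial data, and $\ph(t)$ stays in the span of
$\ph(0)$ and $\ph_t(0)$.
\end{proof}

All results carry over to $L^2\setminus\{0\}$ and $C^\infty\setminus\{0\}$ by the
change of variables $f=W^{-1}(s)\,\ph$.

\subsection{Example}
For $C_1(m)=1/m$ and $C_2=0$ we have $s=\log\mu(M)$ and $a=4$. Then $T$ is
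constant and the only minimizer of $J$ is affine. Two densities
$\nu_0,\nu_1\in\Dens_+(M)$ are connected by exactly one minimal geodesic, and
\[
\dist(\nu_0,\nu_1)^2=\Big(\log\frac{\nu_1(M)}{\nu_0(M)}\Big)^2
+4\Big(\arccos\frac{\int_M\sqrt{\nu_0\nu_1}}{\sqrt{\nu_0(M)\,\nu_1(M)}}\Big)^2\,.
\]

\subsection{Example}
Every smooth positive function $a$ on $\R$ occurs, with $s=\log\mu(M)$, for
$C_1(m)=a(\log m)/(4m)$ and $C_2(m)=(4-a(\log m))/(4m^2)$. Take
$a(s)=1/(1+k^2s^2)$ with $k>0$, and $s_0=s_1=0$. With $x=\int_0^1s^2\,dt$,
Wirtinger's inequality gives
\[
J(s)\ge\pi^2x+\frac{\theta^2}{1+k^2x}\,,
\]
with equality exactly for $s=\pm\sqrt{2x}\,\sin(\pi t)$. If $k\theta\le\pi$, the
minimum is at $x=0$ and the distance is $\theta$. If $k\theta>\pi$, the minimum is
at $1+k^2x=k\theta/\pi$, the distance is $\frac1k\sqrt{2\pi k\theta-\pi^2}$, and
$J$ has two minimizers. Positive functions realize all angles $\theta<\pi/2$, so
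for $k>2$ minimal geodesics in $\Dens_+(M)$ need not be unique.

\end{document}
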